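\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\am}[1]{[\![#1]\!]}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Unfiltered split-step approximations to the nonlinear Schr\"odinger equation on $\RR^d$ at critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Lie and Strang split-step Fourier methods converge for the nonlinear Schr\"odinger equation on $\RR^d$ with large data of scaling-critical regularity, with no frequency filter and no relation between time step and mesh size. For the defocusing mass-critical equation, convergence holds for every $L^2$ datum and is uniform over all time. The proof rests on a discrete Strichartz estimate in $L^p+L^2$, which matches the saturation of the nonlinear step.
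\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The split-step method}

This article concerns the convergence, for rough data, of split-step approximations to the equation
\begin{equation}\label{eq:nls}
i\partial_t u+\Delta u=\mu|u|^\alpha u,\qquad u(0,\cdot)=\varphi\in L^2(\RR^d),
\end{equation}
where $d\ge1$, $\mu=\pm1$, $\alpha>0$ and $(d-2)\alpha\le4$. The sign $\mu=1$ is defocusing. The method \cite{HT,WH} alternates the two explicit flows
\[
U(t)=e^{it\Delta},\qquad \Phi_t(z)=e^{-i\mu t|z|^\alpha}z,
\]
each of which preserves the $L^2$-norm.

Fix a time step $\tau>0$ and a mesh size $h\ge0$, and write $t_n=n\tau$. For $h>0$, let $\Lambda_h=h\ZZ^d$, with mass $h^d$ at each point. Let $\Pi_h$ be the projection in $L^2(\RR^d)$ onto frequencies in $[-\pi/h,\pi/h]^d$. Restriction to $\Lambda_h$ is a unitary map from the range of $\Pi_h$ onto $L^2(\Lambda_h)$, and we identify the two spaces. Thus $U(t)$ acts on the Fourier side, while $\Phi_t$ acts on the grid values. For $h=0$ we take $\Lambda_0=\RR^d$ and $\Pi_0=\mathrm{id}$, so that only time is discretised. Starting from $u_0=\Pi_h\varphi$, the Lie and Strang schemes are, respectively,
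\begin{equation}\label{eq:schemes}
u_{n+1}=U(\tau)\Phi_\tau(u_n),\qquad
u_{n+1}=U(\tau/2)\Phi_\tau\big(U(\tau/2)u_n\big).
\end{equation}

We use the exponents
\[
\ba=\max\Big(\alpha,\frac4d\Big),\quad s=\frac d2-\frac2\ba,\quad p=2+\frac4d,\quad q=\frac{(d+2)\ba}2,\quad r=\frac{d\ba}2 .
\]
If $\alpha\ge4/d$, then $s\in[0,1]$ is the scaling-critical regularity of \eqref{eq:nls}. If $\alpha\le4/d$, then $s=0$, $q=p$ and $r=2$. The following facts about the equation itself are known.

\begin{thm}\label{th:known}
In each case below, \eqref{eq:nls} has a unique global strong solution.
\begin{enumerate}
\item[(a)] {\rm(\cite{Ts,Caz})} $\alpha<4/d$ and $\|\varphi\|_{L^2}\le M$. Then $\|u\|_{L^p([0,T]\times\RR^d)}\le C(M,T)$ for every $T$.
\item[(b)] {\rm(\cite{D3,D1,D2,Df})} $\alpha=4/d$ and $\|\varphi\|_{L^2}\le M$, where $M$ is arbitrary if $\mu=1$, and is less than the $L^2$-norm of the ground state if $\mu=-1$. Then $\|u\|_{L^p(\RR\times\RR^d)}\le C(M)$.
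\item[(c)] {\rm(\cite{CKSTT,RV,Vi})} $d\ge3$, $\alpha=4/(d-2)$, $\mu=1$ and $\varphi\in H^1$. Then $u$ is bounded in $H^1$ and lies in $L^p\cap L^q(\RR\times\RR^d)$.
\end{enumerate}
\end{thm}

The classical error analysis of \eqref{eq:schemes} is for smooth data \cite{BBD,Lu}. For rough data one needs Strichartz estimates, and these fail at discrete times: when $h=0$, the function $U(t_n)\varphi$ need not lie in $L^p$. Ignat \cite{Ig} restored them by changing the scheme, removing at every step the frequencies above $\tau^{-1/2}$. With such a filter, convergence was proved
\begin{itemize}
\item for $H^2$ data and mass-subcritical powers, by Ignat \cite{Ig};
\item for $H^1$ data and energy-subcritical powers, by Choi and Koh \cite{CK};
\item for $L^2$ data and mass-subcritical powers, by Choi, Kim and Koh \cite{CKK};
\item uniformly in time, for data in weighted spaces, by Carles and Su \cite{CS}.
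\end{itemize}
See also \cite{ORS} for filtered splitting on the circle. For modified finite difference schemes, Ignat and Zuazua \cite{IZ} treated the mass-critical power for small data.

These works leave two questions. Does the method \eqref{eq:schemes} itself converge for $L^2$ data? And does splitting, with or without a filter, converge for large data at the scaling-critical regularity? We are not aware of a published answer to either.

\subsection{Main result and key ingredient}

We answer both questions affirmatively. The error is measured by
\[
\ell=\max(\sqrt\tau,h),\qquad \omega(\ell)=\big\|\min(1,\ell|\xi|)\,\widehat\varphi(\xi)\big\|_{L^2}.
\]
Note that $\omega(\ell)\to0$ as $\ell\to0$ for every $\varphi\in L^2$. Put $\lambda_0=1$ if $\alpha<4/d$, and $\lambda_0=0$ otherwise. Throughout, $0\cdot\infty=0$.

\begin{thm}\label{th:main}
Let $\varphi\in H^s(\RR^d)$, and let $I$ be $[0,T]$ or $[0,\infty)$. Let $u\in C(I;L^2)\cap L^p(I\times\RR^d)$ solve \eqref{eq:nls}, with
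\begin{equation}\label{eq:hyp}
\|u\|_{L^q(I\times\RR^d)}+\|u\|_{L^\infty(I;L^r)}+\lambda_0|I|\le L .
\end{equation}
Let $(u_n)$ be given by either scheme in \eqref{eq:schemes}. There exist $C=C(d,\alpha,L)$ and $\ell_0>0$ such that, whenever $\ell\le\ell_0$,
\begin{equation}\label{eq:main}
\sup_{t_n\in I}\|u_n-u(t_n)\|_{L^2}\le C\big(\omega(\ell)+\lambda_0\ell^2\|\varphi\|_{L^2}\big).
\end{equation}
Moreover, the left hand side is $o(\ell^s)$ as $\ell\to0$. If $I=[0,\infty)$ and $\ell\le\ell_0$, the discrete solution scatters: $U(-t_n)u_n$ converges in $L^2$, and its limit differs from $\lim_{t\to\infty}U(-t)u(t)$ by at most the left hand side of \eqref{eq:main}.
\end{thm}

The theorem applies to both signs of $\mu$ and to solutions of any size. Together with Theorem~\ref{th:known}, it gives the following unconditional statements.

\begin{cor}\label{cor:main}
Consider the three cases of Theorem~\ref{th:known}.
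\begin{enumerate}
\item[(a)] Both schemes converge in $L^2$ as $(\tau,h)\to0$, uniformly on bounded time intervals.
\item[(b)] There is $C=C(d,M)$ such that, for all $\tau>0$ and $h\ge0$,
\[
\sup_{n\ge0}\|u_n-u(t_n)\|_{L^2}\le C\,\omega(\ell).
\]
\item[(c)] We have $\sup_{n\ge0}\|u_n-u(t_n)\|_{L^2}=o(\ell)$. If $h\to0$ with $\tau=O(h^2)$, then also $\sup_{n\ge0}\|u_n-u(t_n)\|_{H^1}\to0$.
\end{enumerate}
\end{cor}

With $h=0$, parts (a) and (b) give the nonlinear Trotter product formula
\[
u(t)=\lim_{n\to\infty}\big(U(t/n)\Phi_{t/n}\big)^n\varphi\qquad\text{in }L^2 .
\]
In the defocusing case it holds for every $\varphi\in L^2$ and every $\alpha\le4/d$.

\begin{rmk}
Since $\omega(\ell)\le\ell^\gamma\|\varphi\|_{\dot H^\gamma}$, the bound \eqref{eq:main} gives the rate $\tau^{\gamma/2}+h^\gamma$ for $\varphi\in H^\gamma$ with $s\le\gamma\le1$. The power of $h$ cannot be improved, because the error at $n=0$ is $\|\varphi-\Pi_h\varphi\|_{L^2}$. We do not claim that the power of $\tau$ is optimal. Our proof uses dispersion on the whole space, and does not cover a fixed periodic box.
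\end{rmk}

The key ingredient is a substitute for the missing Strichartz estimate. For a sequence $g=(g_n)$ of functions on $\Lambda_h$, write
\[
\|g\|_b=\Big(\tau\sum_n\|g_n\|_{L^b(\Lambda_h)}^b\Big)^{1/b},\qquad
\|g\|_X=\inf_{g=g'+g''}\big(\|g'\|_p+\|g''\|_2\big).
\]

\begin{prop}\label{pr:key}
Uniformly in $0<\tau\le1$ and $h\ge0$, we have
\begin{equation}\label{eq:key}
\big\|(U(t_n)f)_n\big\|_X\lesssim\|f\|_{L^2(\Lambda_h)},\qquad
\Big\|\Big(\tau\sum_{m<n}U(t_n-t_m)g_m\Big)_n\Big\|_p\lesssim\|g\|_{p'} .
\end{equation}
\end{prop}

The $L^2$ component of $X$ accounts for waves that focus sharply at one of the times $t_n$. A power nonlinearity could not be estimated on such waves, but the scheme does not see a power. Its nonlinear increment obeys
\[
|\Phi_\tau(z)-z|\le\min\big(\tau|z|^{\alpha+1},\,2|z|\big),
\]
so it grows only linearly at large amplitudes. After rescaling, the $L^{p'}$-norm of this increment is superlinear in the $X$-norm. The second bound in \eqref{eq:key} asks for nothing more, because the sum omits $m=n$.

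Theorem~\ref{th:main} does not follow from the smooth theory by density alone. That argument would need the discrete flows to be equicontinuous in $L^2$, whereas for $h=0$ even the single step $\Phi_\tau$ fails to be Lipschitz on $L^2$. Proposition~\ref{pr:stab} below supplies the stability that is needed.

\subsection{Structure of the article}

Section~\ref{sec:pre} collects linear estimates and proves Proposition~\ref{pr:key}. In Section~\ref{sec:overview} we rescale to $\ell=1$ and reduce the error bound to a stability statement and a consistency statement. These are proved in Sections~\ref{sec:stab} and~\ref{sec:cons}. In Section~\ref{sec:end} we return to the original variables and prove Theorem~\ref{th:main} and Corollary~\ref{cor:main}.

\subsection{Notations}

On a time interval $I$ we use the spaces
\[
\sS=L_t^\infty L_x^2\cap L^p_{t,x},\qquad \nN=L^{p'}_{t,x}+L^1_tL^2_x .
\]
For sequences we also use
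\[
\|g\|_{1,2}=\tau\sum_n\|g_n\|_{L^2(\Lambda_h)},\qquad
\|g\|_Y=\inf_{g=g'+g''}\big(\|g'\|_{p'}+\tau^{1/2}\|g'\|_2+\|g''\|_{1,2}\big).
\]
We write $\delta_zg=g(\cdot-z)-g$ for spatial differences, and $\langle z\rangle=(1+|z|^2)^{1/2}$. Fix a real even Schwartz function $\psi$ with $\int\psi=1$ and Fourier support in the unit ball. Set $P_\ell g=\int\psi(z)g(\cdot-\ell z)\dd z$ and $P=P_1$. H\"older's inequality will be applied with
\begin{equation}\label{eq:holder}
\frac1{p'}=\frac\ba q+\frac1p=\frac\ba{2q}+\frac12,\qquad \frac12=\frac\ba{2q}+\frac1p .
\end{equation}
Implicit constants may depend on $d$ and $\alpha$, and on the bound $L$ or $A$ in force. They never depend on $\tau$, $h$ or the time interval.

\section{Preliminaries on Strichartz estimates and sampling}\label{sec:pre}

\subsection{Estimates in continuous time}

We recall the Strichartz estimate (see \cite{Caz})
\begin{equation}\label{eq:stri}
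\|w\|_{\sS}\lesssim\|w(0)\|_{L^2}+\|(i\partial_t+\Delta)w\|_{\nN}.
\end{equation}

\begin{lem}\label{le:transl}
If $u$ is as in Theorem~\ref{th:main}, then $\|u\|_\sS\lesssim\|\varphi\|_{L^2}$ and $\|\delta_zu\|_\sS\lesssim\|\delta_z\varphi\|_{L^2}$ for all $z$.
\end{lem}

\begin{proof}
We have $|\zeta|^\alpha\le\lambda_0+|\zeta|^\ba$ for all $\zeta\in\mathbb C$. Hence, on any subinterval $J$,
\[
\|\delta_z(|u|^\alpha u)\|_{\nN(J)}\lesssim\big(\lambda_0|J|+\|u\|_{L^q(J\times\RR^d)}^\ba\big)\|\delta_zu\|_{\sS(J)} .
\]
By \eqref{eq:hyp}, we can cut $I$ into a number of intervals, depending only on $L$, on which the prefactor is small. Applying \eqref{eq:stri} on each in turn gives the second bound. The same argument applied to $u$ gives the first.
\end{proof}

\subsection{Estimates in discrete time}

The next proof is the usual $TT^*$ argument, run in discrete time as in \cite{Ig}. The difference is that we keep the diagonal term apart instead of smoothing it.

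\begin{proof}[Proof of Proposition~\ref{pr:key}]
For $h>0$, the operator $U(t)$ is convolution on $\Lambda_h$ with
\[
(2\pi)^{-d}\int_{[-\pi/h,\pi/h]^d}e^{ix\cdot\xi-it|\xi|^2}\dd\xi .
\]
Van der Corput's lemma in each coordinate bounds this by $C|t|^{-d/2}$, uniformly in $h$. The same bound holds for $h=0$. Interpolation with unitarity gives
\[
\|U(t)f\|_{L^p(\Lambda_h)}\lesssim|t|^{-2/p}\|f\|_{L^{p'}(\Lambda_h)} .
\]
The Hardy--Littlewood--Sobolev inequality on $\ZZ$ now yields
\begin{equation}\label{eq:hls}
\Big(\tau\sum_n\Big(\tau\sum_{m\ne n}\|U(t_n-t_m)g_m\|_{L^p(\Lambda_h)}\Big)^p\Big)^{1/p}\lesssim\|g\|_{p'},
\end{equation}
where the powers of $\tau$ cancel. This proves the second bound in \eqref{eq:key}.

Next, expand the square of the norm below. The diagonal terms sum to $\tau\|g\|_2^2$, and \eqref{eq:hls} controls the others. Thus
\begin{equation}\label{eq:dual}
\Big\|\tau\sum_mU(-t_m)g_m\Big\|_{L^2(\Lambda_h)}^2\lesssim\tau\|g\|_2^2+\|g\|_{p'}^2 .
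\end{equation}
Since $\tau\le1$ and $X$ is the dual of $L^{p'}\cap L^2$, the first bound in \eqref{eq:key} follows.
\end{proof}

\begin{lem}\label{le:duhamel}
Let $\tau\le1$, and suppose $w_{m+1}=U(\tau)(w_m+\tau g_m'+\tau g_m'')$ for $j\le m<n$. Then
\begin{align}
\|w\|_{X([j,n])}&\lesssim\|w_j\|_{L^2}+\|g'\|_{p'}+\|g''\|_{1,2},\label{eq:dX}\\
\|w_n\|_{L^2}&\lesssim\|w_j\|_{L^2}+\|g'+g''\|_Y,\label{eq:dL2}
\end{align}
where the norms of $g'$ and $g''$ are taken over $j\le m<n$.
\end{lem}

\begin{proof}
We have
\[
w_k=U(t_k-t_j)w_j+\tau\sum_{j\le m<k}U(t_k-t_m)(g_m'+g_m'').
\]
For \eqref{eq:dX}, apply the first bound in \eqref{eq:key} to $w_j$ and to each $g''_m$, and the second to $g'$. For \eqref{eq:dL2}, use \eqref{eq:dual} and unitarity.
\end{proof}

\subsection{Sampling}

To treat all meshes at once, we use the Wiener amalgam norms
\[
\|g\|_{W^b}=\Big(\sum_{j\in\ZZ^d}\ \sup_{j+[0,1)^d}|g|^b\Big)^{1/b}.
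\]
They obey H\"older's inequality. For $1\le b\le c\le\infty$ and $0\le h\le1$, the definition gives
\begin{equation}\label{eq:W1}
\|g\|_{L^c(\Lambda_h)}+\|g\|_{W^c}\lesssim\|g\|_{W^b}.
\end{equation}
Let $K(x)=\langle x\rangle^{-d-1}$. Young's inequality on $\ZZ^d$ gives
\begin{equation}\label{eq:W2}
\big\|K*|g|\big\|_{W^b}\lesssim\|g\|_{L^b}.
\end{equation}
In particular $\|g\|_{W^b}\lesssim\|g\|_{L^b}$ if $g$ has Fourier support in the unit ball, since then $|g|\lesssim K*|g|$.

\section{Overview for the proof of Theorem~\ref{th:main}}\label{sec:overview}

\subsection{Normalisation}

Assume $\ell\le1$ if $\lambda_0=1$. Replace $u(t,x)$ by $\ell^{2/\ba}u(\ell^2t,\ell x)$, and $u_n(x)$ by $\ell^{2/\ba}u_n(\ell x)$. This changes $(\tau,h,I)$ into $(\tau/\ell^2,h/\ell,\ell^{-2}I)$, and the coupling $\mu$ into $\nu=\mu\ell^{2-2\alpha/\ba}$. It preserves the two norms in \eqref{eq:hyp}, and multiplies the $L^2$ and $\sS$ norms by $\ell^{-s}$.

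Until Section~\ref{sec:end} we work in the new variables, without changing notation. We set
\[
F(z)=\nu|z|^\alpha z,\qquad \Phi_\tau(z)=e^{-i\nu\tau|z|^\alpha}z,\qquad \lambda=\lambda_0\ell^2\le1 .
\]
We then have
\begin{equation}\label{eq:norm}
\max(\sqrt\tau,h)=1,\qquad |\nu||z|^\alpha\le\lambda+|z|^\ba,\qquad \lambda|I|\le L .
\end{equation}
Constants will not depend on $\nu$ or $\lambda$.

\subsection{Stability and consistency}

The first statement concerns the scheme alone. It requires no regularity of the perturbation.

\begin{prop}\label{pr:stab}
For every $A\ge1$ there are $\delta,C>0$ with the following property. Let $n_*\in\mathbb N\cup\{\infty\}$ satisfy $\lambda\tau n_*\le A$. Let $u_n,v_n,e_n\in L^2(\Lambda_h)$ satisfy
\begin{equation}\label{eq:approx}
u_{n+1}=U(\tau)\Phi_\tau(u_n),\qquad v_{n+1}=U(\tau)\big(\Phi_\tau(v_n)+\tau e_n\big)
\end{equation}
for $0\le n<n_*$. Suppose that, with norms taken over these indices,
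\[
\|v\|_\infty+\|v\|_q\le A,\qquad \eps:=\|u_0-v_0\|_{L^2}+\|e\|_Y\le\delta .
\]
Then $\sup_{n\le n_*}\|u_n-v_n\|_{L^2}\le C\eps$. If $n_*=\infty$, then $U(-t_n)(u_n-v_n)$ converges in $L^2$.
\end{prop}

We apply this to the smoothed exact solution $v=Pu$. Its frequencies lie in the range of $\Pi_h$, because $h\le1$. Let $\beta=\min(\alpha,1)$ if $s=1$, and $\beta=0$ otherwise. Define
\begin{equation}\label{eq:m}
m^p=\int\frac{\|\delta_zu\|_\sS^p}{\langle z\rangle^{d+7}}\dd z,\qquad
\tilde m^q=\int\frac{\|\delta_zu\|_{L^q(I\times\RR^d)}^q}{\langle z\rangle^{d+7}}\dd z,
\end{equation}
and
\begin{equation}\label{eq:sigma}
\sigma=\|(1-P)u\|_\sS+\|\Delta Pu\|_\sS+\lambda\|u\|_\sS+\tilde m^\beta m .
\end{equation}
The factor $\tilde m^\beta$ matters only in the energy-critical case.

\begin{prop}\label{pr:cons}
Let $n_*=\sup\{n:t_n\in I\}$ and $v_n=Pu(t_n)$, and define $e_n$ by \eqref{eq:approx}. If $\sigma\le1$, then
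\[
\|v\|_\infty+\|v\|_q\lesssim1,\qquad \|e\|_Y\lesssim\sigma .
\]
\end{prop}

\subsection{The error bound at unit scale}

\begin{prop}\label{pr:unit}
There is $\delta_1=\delta_1(d,\alpha,L)>0$ such that, if $\sigma\le\delta_1$, both schemes satisfy
\[
\sup_{t_n\in I}\|u_n-u(t_n)\|_{L^2}\lesssim\sigma .
\]
If in addition $I=[0,\infty)$, then $U(-t_n)u_n$ converges in $L^2$.
\end{prop}

\begin{proof}[Proof assuming Propositions~\ref{pr:stab} and~\ref{pr:cons}]
We have $u_0-v_0=\Pi_h(1-P)\varphi$ and $u(t_n)-v_n=(1-P)u(t_n)$. Both have $L^2$-norm at most $\sigma$. The error bound for the Lie scheme therefore follows from the two propositions.

If $I=[0,\infty)$, then $U(-t)u(t)$ converges in $L^2$, since $F(u)\in\nN$. Hence $U(-t_n)v_n$ converges, and so does $U(-t_n)u_n$ by Proposition~\ref{pr:stab}.

For the Strang scheme, the sequence $U(\tau/2)u_n$ obeys the Lie recursion. Also
\[
\|(U(\tau/2)-1)v_n\|_{L^2}\le\|\Delta v_n\|_{L^2}\le\sigma .
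\]
So the same argument applies to $U(\tau/2)u_n$, and the conclusions pass to $u_n$.
\end{proof}

\section{Proof of Proposition~\ref{pr:stab}}\label{sec:stab}

\subsection{The nonlinear estimate}

Let $G(z)=\tau^{-1}(\Phi_\tau(z)-z)$.

\begin{lem}\label{le:nl}
Let $v$ and $w$ be sequences on an interval of integers, with $\|v\|_\infty+\|v\|_q\le A$ and $x:=\|w\|_X\le1$. If $\tau<1$, assume also that $|w|\le1$ everywhere. Then $H=G(v+w)-G(v)$ splits as $H'+H''$, where
\begin{gather}
\|H'\|_{p'}\le C_A\big(\|v\|_q^{\ba/2}x+x^{2/p'}\big),\label{eq:nl1}\\
\|H'\|_{p'}+\|H'\|_2\le C_Ax,\qquad |H''|\le C_A\lambda|w| .\label{eq:nl2}
\end{gather}
The splitting is defined pointwise, so it does not depend on the interval.
\end{lem}

\begin{proof}
Put $\Psi(z)=\min(|z|^{p-1},|z|)$. We first show that
\begin{equation}\label{eq:pointwise}
|H|\lesssim\lambda|w|+|v|^\ba|w|+\Psi(w).
\end{equation}
The real differential of $G$ satisfies
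\[
|G'(z)|\le(1+\alpha)|\nu||z|^\alpha\lesssim\lambda+|z|^\ba .
\]
Where $|w|\le1$, this gives \eqref{eq:pointwise}, because $\ba+1\ge p-1$. Where $|w|>1$ we have $\tau=1$, so $|G(z)|\le2|z|$ and $|H|\le(4A+2)|w|$. This proves \eqref{eq:pointwise}. Splitting $H$ in proportion to the terms on its right hand side, we obtain
\[
|H''|\lesssim\lambda|w|,\qquad |H'|\lesssim|v|^\ba|w|+\Psi(w).
\]

Write $w=a+b$ with $\|a\|_p+\|b\|_2\le2x$. By \eqref{eq:holder} and $\|v\|_{2q}^2\le A\|v\|_q$,
\begin{align*}
\big\||v|^\ba w\big\|_{p'}&\le\|v\|_q^\ba\|a\|_p+\|v\|_{2q}^\ba\|b\|_2\lesssim\|v\|_q^{\ba/2}x,\\
\big\||v|^\ba w\big\|_2&\le\|v\|_{2q}^\ba\|a\|_p+\|v\|_\infty^\ba\|b\|_2\lesssim x .
\end{align*}
To estimate $\Psi(w)$, let $\Gamma(z)=\min(|z|^p,|z|^2)$. Considering $|z|\le1$ and $|z|>1$ separately shows that $\Psi^{p'}\le\Gamma$ and $\Psi^2\le\Gamma$. Moreover $\Gamma(a+b)\le2^p(|a|^p+|b|^2)$. Therefore
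\[
\|\Psi(w)\|_{p'}^{p'}+\|\Psi(w)\|_2^2\lesssim x^p+x^2\lesssim x^2 .
\]
Since $2/p'>1$ and $x\le1$, this completes the proof.
\end{proof}

\subsection{Concluding the proof}

We subdivide time, as in the long-time perturbation theory for the continuous equation \cite{CKSTT}. Let $w=u-v$ and $H=G(v+w)-G(v)$. Then
\begin{equation}\label{eq:w}
w_{n+1}=U(\tau)\big(w_n+\tau H_n-\tau e_n\big).
\end{equation}

Let $\eta\in(0,1)$, to be chosen in terms of $A$. Group the indices $0\le n<n_*$ into consecutive blocks $J$, closing a block as soon as the $\|\cdot\|_q$-norm of $v$ on $J$, or the number $\lambda\tau|J|$, exceeds $\eta$. There are at most $1+(A/\eta)^q+A/\eta$ blocks. On a block with its last index (if any) removed, both quantities are at most $\eta$.

Consider a block with first index $j$. Set
\[
\rho=\|w_j\|_{L^2}+\eps,\qquad x_n=\|w\|_{X([j,n])}.
\]
Let $C_0\ge1$ be the constant in Lemma~\ref{le:duhamel}, and let $C_1=2C_0(1+2C_0C_A)$. Choose $\eta$ so small that
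\[
C_A\big(2C_0\eta^{\ba/2}+C_1\eta\big)\le\tfrac12 .
\]
Assume that $\rho$ is so small that $C_1\rho\le1$ and $C_A(2C_0\rho)^{2/p'}\le\rho/2$. We claim that, for all $n$ in the block,
\begin{equation}\label{eq:induct}
x_n\le2C_0\rho,\qquad \|w_n\|_{L^2}\le C_1\rho .
\end{equation}

For $n=j$ this follows from \eqref{eq:dX}. Suppose it holds for all indices in $[j,n-1]$. If $\tau<1$, then $h=1$ by \eqref{eq:norm}, so $|w_k|\le\|w_k\|_{L^2}\le1$ for these indices $k$. Thus Lemma~\ref{le:nl} applies on $[j,n-1]$, and there $\|H''\|_{1,2}\le C_AC_1\eta\rho$. From \eqref{eq:dX} and \eqref{eq:nl1} we get
\[
x_n\le C_0\Big(\rho+C_A\big(2C_0\eta^{\ba/2}+C_1\eta\big)\rho+C_A(2C_0\rho)^{2/p'}\Big)\le2C_0\rho .
\]
From \eqref{eq:dL2} and \eqref{eq:nl2} we get
\[
\|w_n\|_{L^2}\le C_0\big(\rho+2C_0C_A\rho+\tfrac12\rho\big)\le C_1\rho .
\]
This proves \eqref{eq:induct}.

Now apply Lemma~\ref{le:nl} on the whole block, using monotone convergence if the block is infinite. Since $\lambda\tau|J|\le A$, it gives $\|H\|_Y\lesssim\rho$ on the block. By \eqref{eq:dL2}, the value of $w$ just after the block has $L^2$-norm $O(\rho)$. Hence $\rho$ grows by a bounded factor from one block to the next. The number of blocks depends only on $A$. So, for $\delta$ small enough, the smallness assumption on $\rho$ holds on every block, and
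\[
\sup_{n\le n_*}\|w_n\|_{L^2}+\|H\|_Y\lesssim\eps .
\]

Finally, let $n_*=\infty$. By \eqref{eq:w} and \eqref{eq:dual}, the $L^2$-norm of $U(-t_n)w_n-U(-t_k)w_k$ is bounded by a constant times the $Y$-norm of $H-e$ on $[k,n)$. This tends to zero as $k,n\to\infty$. \qed

\section{Proof of Proposition~\ref{pr:cons}}\label{sec:cons}

Let $v=Pu$ and $f=PF(u)$, so that $i\partial_tv+\Delta v=f$. Write $I_n=[t_n,t_{n+1})$, and let $\bar v(t)=v_n$ for $t\in I_n$. On the union of the $I_n$ with $n<n_*$, define
\begin{gather*}
\am g_b=\|g\|_{L^b_tW^b},\qquad \am g_\sS=\am g_p+\|g\|_{L_t^\infty W^2},\\
\am g_\nN=\inf_{g=g'+g''}\big(\am{g'}_{p'}+\|g''\|_{L^1_tW^2}\big).
\end{gather*}
By \eqref{eq:holder} and $\lambda|I|\le L$, we have the product rule
\begin{equation}\label{eq:prod}
|g_1|\lesssim(\lambda+|g_2|^\ba)|g_3|\quad\Longrightarrow\quad\am{g_1}_\nN\lesssim\big(1+\am{g_2}_q^\ba\big)\am{g_3}_\sS .
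\end{equation}
From \eqref{eq:hyp} and \eqref{eq:W2},
\begin{equation}\label{eq:v}
\sup_{t,x}|v|+\am v_q\lesssim1,\qquad \am{\Delta v}_\sS\lesssim\sigma .
\end{equation}
For $b\in\{2,p\}$, the Gagliardo--Nirenberg inequality \cite{Ni} reads
\[
\|v(t)\|_{L^{b(\ba+1)}}^{\ba+1}\lesssim\|v(t)\|_{L^r}^\ba\|\Delta v(t)\|_{L^b}.
\]
Since $|F(v)|\le\lambda|v|+|v|^{\ba+1}$ and $v$ has Fourier support in the unit ball, it follows that
\begin{equation}\label{eq:Fv}
\am{F(v)}_\sS\lesssim\sigma .
\end{equation}

\subsection{The spatial commutator}

The following is a commutator estimate of Constantin--E--Titi type \cite{CET}.

\begin{lem}\label{le:comm}
We have $\am{f-F(v)}_\nN+\am{\Delta f}_\nN\lesssim\sigma$.
\end{lem}

\begin{proof}
Suppressing $t$, put $D(x,y)=u(x-y)-v(x)$ and
\[
R(x,y)=F(u(x-y))-F(v(x))-F'(v(x))D(x,y),
\]
where $F'$ is the real differential. Since $\psi$ is real, $\int\psi=1$ and $\int\Delta\psi=0$, we have
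\begin{equation}\label{eq:cet}
f-F(v)=\int\psi(y)R\dd y,\qquad \Delta f=\int\Delta\psi(y)R\dd y+F'(v)\Delta v .
\end{equation}
The term $F'(v)\Delta v$ is controlled by \eqref{eq:prod} and \eqref{eq:v}. For the remainder $R$,
\[
|R|\lesssim\lambda|D|+\big(|u(x-y)|+|v(x)|\big)^{\ba-\beta}|D|^{1+\beta}.
\]
If $\beta=0$, this follows from \eqref{eq:norm}. If $\beta>0$, then $\lambda=0$ and $\alpha=\ba$, and it is Taylor's formula for $|z|^\alpha z$.

Let $\kappa=|\psi|+|\Delta\psi|$ and $\Theta_b=\int\langle z\rangle^{-d-7}|\delta_zu|^b\dd z$. We have
\[
D(x,y)=-\int\psi(y+z)\,\delta_zu(x-y)\dd z,\qquad \kappa(y)|\psi(y+z)|\lesssim K(y)\langle z\rangle^{-d-7}.
\]
Jensen's inequality therefore gives $\int\kappa(y)|D|^b\dd y\lesssim K*\Theta_b$ for $b\in\{2,p,q\}$. Similarly,
\[
\int\kappa(y)\big(|u(x-y)|+|v(x)|\big)^q\dd y\lesssim K*|u|^q .
\]
By H\"older's inequality for the finite measure $\kappa(y)\dd y$,
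\[
\int\kappa|R|\dd y\lesssim\lambda(K*\Theta_2)^{\frac12}+(K*|u|^q)^{\frac{\ba-\beta}q}(K*\Theta_q)^{\frac\beta q}(K*\Theta_p)^{\frac1p}.
\]
Now use \eqref{eq:W2} with $b=1$. The second term has $\am\cdot_{p'}$-norm $O(\tilde m^\beta m)$, by \eqref{eq:holder}. The first has $L^1_tW^2$-norm $O(\lambda|I|m)$, and it is present only when $\beta=0$. Both are $O(\sigma)$, so the lemma follows from \eqref{eq:cet}.
\end{proof}

\subsection{Variation over one time step}

\begin{lem}\label{le:step}
We have $\am{v-\bar v}_\sS+\am{v-\bar v}_q+\am{F(\bar v)}_\sS\lesssim\sigma$.
\end{lem}

\begin{proof}
Write $\partial_tv=i(\Delta v-F(v))-i(f-F(v))$. By \eqref{eq:v}, \eqref{eq:Fv} and Lemma~\ref{le:comm}, the first term is $O(\sigma)$ in $\am\cdot_\sS$, and the second is $O(\sigma)$ in $\am\cdot_\nN$. Since $|I_n|\le1$ and $p'\le2\le p$, H\"older's inequality in time and \eqref{eq:W1} give
\[
\sup_n\int_{I_n}\|\partial_tv\|_{W^2}\dd t+\Big(\sum_n\Big(\int_{I_n}\|\partial_tv\|_{W^p}\dd t\Big)^p\Big)^{1/p}\lesssim\sigma .
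\]
As $\tau\le1$ and $q\ge p$, this proves both bounds on $v-\bar v$. Since $v$ is bounded, $|F(\bar v)-F(v)|\lesssim|v-\bar v|$. The last bound then follows from \eqref{eq:Fv}.
\end{proof}

\subsection{Concluding the proof}

By \eqref{eq:v}, Lemma~\ref{le:step} and $\sigma\le1$, we have $\am{\bar v}_q\lesssim1$. In view of \eqref{eq:W1}, the sequence $(v_n)$ satisfies $\|v\|_\infty+\|v\|_q\lesssim1$.

Duhamel's formula gives
\[
U(-\tau)v_{n+1}=v_n-i\int_{I_n}U(t_n-t)f(t)\dd t .
\]
The functions in this identity have Fourier support in the unit ball, so it remains valid after restriction to $\Lambda_h$. Hence $\tau e_n=\int_{I_n}E\dd t$ on $\Lambda_h$, where, for $t\in I_n$,
\begin{align*}
E={}&\tau^{-1}\big(\bar v-i\tau F(\bar v)-\Phi_\tau(\bar v)\big)+i\big(F(\bar v)-F(v)\big)\\
&+i\big(F(v)-f\big)+i\big(1-U(t_n-t)\big)f .
\end{align*}

We claim that $\am E_\nN\lesssim\sigma$. Since $|e^{-i\theta}-1+i\theta|\le\theta^2$, the first term is at most $(\lambda+|\bar v|^\ba)|F(\bar v)|$. The second is at most a constant times $(\lambda+(|v|+|\bar v|)^\ba)|v-\bar v|$. Both are handled by \eqref{eq:prod} and Lemma~\ref{le:step}. The third is estimated in Lemma~\ref{le:comm}.

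The fourth term is obtained from $i\Delta f$ by the Fourier multiplier
\[
\chi(\xi)\,\frac{e^{i(t-t_n)|\xi|^2}-1}{|\xi|^2},
\]
where $\chi\in C_c^\infty$ equals $1$ on the unit ball. Its kernel is $O(K)$, uniformly for $|t-t_n|\le1$. So this term is controlled by \eqref{eq:W2} and Lemma~\ref{le:comm}, and the claim is proved.

Write $E=E'+E''$ with $\am{E'}_{p'}+\|E''\|_{L^1_tW^2}\lesssim\sigma$, and split $e=e'+e''$ accordingly. Jensen's inequality and \eqref{eq:W1} give $\|e'\|_{p'}+\|e''\|_{1,2}\lesssim\sigma$. Since $\tau\le1$ and $p'\le2$, we also have
\[
\tau\|e'\|_2^2=\sum_n\|\tau e_n'\|_{L^2(\Lambda_h)}^2\lesssim\sum_n\Big(\int_{I_n}\|E'\|_{W^{p'}}\dd t\Big)^2\lesssim\sigma^2 .
\]
Thus $\|e\|_Y\lesssim\sigma$. \qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:end}

\subsection{Proof of the error bound \eqref{eq:main}}

We return to the original variables. Let $\sigma_\ell$ be the quantity \eqref{eq:sigma} for the rescaled solution. Then
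\begin{equation}\label{eq:sigl}
\ell^s\sigma_\ell=\|(1-P_\ell)u\|_\sS+\|\ell^2\Delta P_\ell u\|_\sS+\lambda_0\ell^2\|u\|_\sS+\tilde m_\ell^\beta m_\ell,
\end{equation}
where $m_\ell$ and $\tilde m_\ell$ are defined by \eqref{eq:m} with $\delta_{\ell z}$ in place of $\delta_z$. Proposition~\ref{pr:unit} says that
\begin{equation}\label{eq:final}
\sigma_\ell\le\delta_1\quad\Longrightarrow\quad\sup_{t_n\in I}\|u_n-u(t_n)\|_{L^2}\lesssim\ell^s\sigma_\ell .
\end{equation}

By Lemma~\ref{le:transl} and Plancherel's theorem, $\|\delta_{\ell z}u\|_\sS\lesssim\langle z\rangle\,\omega(\ell)$. As $p\le6$, this gives $m_\ell\lesssim\omega(\ell)$. Also $\tilde m_\ell\lesssim1$ by \eqref{eq:hyp}. The operators $P_\ell-1$ and $\ell^2\Delta P_\ell$ both have the form
\begin{equation}\label{eq:T}
T_\ell g=\int\zeta(z)\,\delta_{\ell z}g\dd z,\qquad \zeta\in\{\psi,\Delta\psi\},
\end{equation}
so $\|T_\ell u\|_\sS\lesssim\omega(\ell)$. Altogether,
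\begin{equation}\label{eq:sigomega}
\ell^s\sigma_\ell\lesssim\omega(\ell)+\lambda_0\ell^2\|\varphi\|_{L^2}.
\end{equation}

It remains to show that $\sigma_\ell\to0$ as $\ell\to0$. This will give \eqref{eq:main} for small $\ell$, and also the bound $o(\ell^s)$. The scattering statement then follows from Proposition~\ref{pr:unit} and the unitarity of $U$.

\medskip\noindent\textit{Case 1: $s<1$.}
We have
\[
\ell^{-2s}\omega(\ell)^2=\int\frac{\min(1,\ell|\xi|)^2}{(\ell|\xi|)^{2s}}\,|\xi|^{2s}|\widehat\varphi(\xi)|^2\dd\xi .
\]
The fraction is at most $1$ and tends to $0$ pointwise. So $\sigma_\ell\to0$ by dominated convergence and \eqref{eq:sigomega}.

\medskip\noindent\textit{Case 2: $s=1$.}
Here $\lambda_0=0$, $\beta>0$ and $m_\ell\lesssim\ell\|\nabla\varphi\|_{L^2}$. Translation is continuous in $L^q(I\times\RR^d)$, so $\tilde m_\ell\to0$ by dominated convergence. Hence the last term in \eqref{eq:sigl} is $o(\ell)$.

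Write $\mathcal F=\mu|u|^\alpha u\in L^{p'}(I\times\RR^d)$. Lemma~\ref{le:transl} and \eqref{eq:holder} give $\|\delta_z\mathcal F\|_{L^{p'}}\lesssim|z|\|\nabla\varphi\|_{L^2}$, and therefore $\nabla\mathcal F\in L^{p'}(I\times\RR^d)$. The functions $\zeta$ in \eqref{eq:T} are even, so
\[
\ell^{-1}T_\ell g=\int\zeta(z)\big(\ell^{-1}\delta_{\ell z}g+z\cdot\nabla g\big)\dd z .
\]
This tends to zero in $L^b$ whenever $g,\nabla g\in L^b$ and $b<\infty$. By \eqref{eq:stri},
\begin{equation}\label{eq:Tsmall}
\|T_\ell u\|_\sS\lesssim\|T_\ell\varphi\|_{L^2}+\|T_\ell\mathcal F\|_{L^{p'}}=o(\ell).
\end{equation}
Thus $\sigma_\ell\to0$ in this case too, and Theorem~\ref{th:main} is proved. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

In each case, \eqref{eq:hyp} follows from Theorem~\ref{th:known}. We use conservation of mass in (a) and (b), and the embedding $H^1\subset L^r$ in (c). Part (a) and the first claim of (c) are then contained in Theorem~\ref{th:main}.

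In (b), we have $s=\lambda_0=0$, the rescaling is allowed for every $\ell$, and $L$ depends only on $d$ and $M$. By \eqref{eq:final} and \eqref{eq:sigomega}, the stated bound holds when $\omega(\ell)\le\delta_2$, for some $\delta_2=\delta_2(d,M)>0$. When $\omega(\ell)>\delta_2$, we use that the equation and the schemes conserve mass. The error is then at most $2M\le2M\delta_2^{-1}\omega(\ell)$.

For the second claim of (c), note that $\ell\lesssim h$. The function $u_n-P_hu(t_n)$ has frequencies $O(1/h)$. By Theorem~\ref{th:main} and \eqref{eq:Tsmall}, its $L^2$-norm is $o(h)$, uniformly in $n$. Its gradient therefore tends to zero in $L^2$, uniformly in $n$. Finally, \eqref{eq:stri} gives
\[
\|(1-P_h)\nabla u\|_\sS\lesssim\|(1-P_h)\nabla\varphi\|_{L^2}+\|(1-P_h)\nabla\mathcal F\|_{L^{p'}}\to0 ,
\]
which completes the proof. \qed

\end{document}
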